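\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kb}[2]{|\delta_{#1}\rangle\langle\delta_{#2}|}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{Decoherence in local open quantum systems follows from a geometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the theorem of Klausen and Warzel that the spatial coherences of a single particle under local Lindblad dynamics decay exponentially if the non-hermitian Hamiltonian is gapped. Because quantum jumps are local, time-averaged and steady states solve a Lyapunov equation in which the jumps contribute only a band matrix. One geometric series then proves the whole theorem, with explicit constants and without polynomial prefactors. The same equation gives their finite-volume criterion and their decay estimate at strong disorder, from which we remove the gap assumption.
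\end{abstract}

\maketitle

\section{Introduction}

An environment that acts locally on a quantum particle tends to destroy superpositions of distant positions. Klausen and Warzel \cite{KW} made this precise for Lindblad dynamics on a lattice. Their main theorem \cite[Thm.~3.2]{KW} assumes a uniform gap in the non-hermitian Hamiltonian, such as local dephasing provides. It concludes that the off-diagonal matrix elements of Abel-averaged and steady states decay exponentially, uniformly in the volume. Their proof, the only one we know of, decouples the Lindbladian along the boundaries of two boxes and applies a geometric resolvent equation. The decoupled resolvent is then integrated along a contour that avoids two pseudospectra, and is estimated by a Combes--Thomas bound for non-normal operators.

The main purpose of this paper is to prove that theorem without these tools. For a steady state $\sigma$ the argument is as follows. Let $D$ generate the evolution between quantum jumps, and let $R$ be the range of the local terms. A local jump creates no coherence over distances larger than $R$, so $D\sigma+\sigma D^*$ is a band matrix. Away from the diagonal, $\sigma$ is therefore unchanged by the Euler step $X\mapsto X+h(DX+XD^*)$. The gap makes this step a strict contraction for small $h$. It can be applied about $d(x,y)/R$ times before the matrix element at $(x,y)$ is affected by the diagonal, and this is exponential decay.

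The idea of deriving decay from polynomials in a band matrix is classical; see Demko, Moss and Smith \cite{DMS}. Decay for Lyapunov equations with banded data has been studied in numerical linear algebra \cite{HV,Sim,PS}, and related equations govern correlations in quadratic open systems \cite{ZB}. Our contribution is the observation that the theorem of \cite{KW} is a statement of this kind, with a source that depends on the unknown state but whose size never matters. We prove the required estimate from scratch.

We also give short proofs of the other two principal results of \cite{KW}, the finite-volume criterion and the decay at strong disorder. For the latter, \cite{KW} assumes a gap that closes at most polynomially in the volume, and suggests that a probabilistic estimate could take its place. We show that no gap is needed. It suffices to add an exponentially small damping to both sides of the equation.

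Section~\ref{sec:setup} contains the setting and the criterion, and Section~\ref{sec:appl} treats gapped and disordered systems. The main theorem is proved in Subsection~\ref{sec:gap}, independently of the criterion. Two standard estimates are included as appendices. Statement numbers in \cite{KW} refer to the arXiv version.

\section{Local Lindbladians and their Lyapunov equation}\label{sec:setup}

Let $\Lambda\subset\Z^d$ be finite or infinite, with graph distance $d(\cdot,\cdot)$. The points $x,y$ below are at finite distance from each other. We write $A(u,v)=\langle\delta_u,A\delta_v\rangle$ and $\re A=(A+A^*)/2$, and $\|A\|$ is the operator norm. An operator is \emph{supported in $Z$} if $A=1_ZA1_Z$, and it has \emph{range $R$} if $A(u,v)=0$ whenever $d(u,v)>R$. States are non-negative operators of trace one on $\ell^2(\Lambda)$, so they have norm at most one.

Separating the non-hermitian evolution from the jumps as in \cite{DCM}, we write a Lindbladian as
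\begin{equation}\label{eq:split}
\Li(\rho)=D\rho+\rho D^*+\J(\rho),\qquad D=-iH-\frac12\sum_\alpha L_\alpha^*L_\alpha,\qquad \J(\rho)=\sum_\alpha L_\alpha\rho L_\alpha^* .
\end{equation}

\begin{assumption}[Locality]\label{as:local}
There are $R\ge1$ and $I,N<\infty$ such that $H=\sum_Zh_Z$ and the jump operators are grouped into families $(L_\alpha)_{\alpha\in I_Z}$ with $|I_Z|\le I$. Here $Z$ runs over the subsets of $\Lambda$ of diameter at most $R$. The operators $h_Z=h_Z^*$ and $L_\alpha$, $\alpha\in I_Z$, are supported in $Z$ and have norm at most $N$.
\end{assumption}

This assumption is in force throughout. It implies that $D$ has range $R$, and that $\J(\sigma)$ has range $R$ for \emph{every} state $\sigma$, because each $L_\alpha\sigma L_\alpha^*$ is supported in its set $Z$. Moreover, $\re D\le0$, and $\|D\|,\|\J(\sigma)\|\le M$ with a constant $M=M(d,R,I,N)$ given in Appendix~\ref{app:norm}.

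\subsection{Abel averages and steady states}

Since $H$ and $\sum_\alpha L_\alpha^*L_\alpha$ are bounded, $\Li$ is bounded on the trace class and $e^{t\Li}$ maps states to states \cite{Lin}. For a state $\rho$ and $\eps>0$, the Abel average
\[
\sigma=\A_\eps(\rho)=\eps\int_0^\infty e^{-\eps t}e^{t\Li}(\rho)\,dt
\]
is thus a state. Integration by parts gives $(\eps-\Li)(\sigma)=\eps\rho$, which is the Lyapunov equation
\begin{equation}\label{eq:lyap}
\eps\sigma-D\sigma-\sigma D^*=\eps\rho+\J(\sigma).
\end{equation}
A steady state, that is, a state with $\Li(\sigma)=0$, solves \eqref{eq:lyap} with $\eps=0$. We use nothing else about the dynamics.

\subsection{Examples: dephasing, hopping, and disorder}

The following models are the ones considered in \cite{KW}.

\begin{example}\label{ex:jumps}
\emph{Local dephasing} has $L_v=\kb{v}{v}$ for $v\in\Lambda$. \emph{Incoherent hopping} in one dimension has $L_k=\kb{k}{k+1}$. \emph{Coherence creation} \cite{Diehl} has $L_{vw}=|\delta_v+\delta_w\rangle\langle\delta_v-\delta_w|$ for each edge $vw$.
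\end{example}

\begin{example}\label{ex:anderson}
In the \emph{open Anderson model}, $H=H_0+\lambda V$, where $H_0$ and the $L_\alpha$ are non-random and satisfy Assumption~\ref{as:local}. The operator $V$ multiplies by independent, identically distributed, bounded real random variables $\omega(u)$ with a bounded density $p$.
\end{example}

\subsection{Finite-volume kernel and criterion for decay}

Given $x,y\in\Lambda$, put
\[
\Lambda_\xi=\{u\in\Lambda\mid d(\xi,u)\le d(x,y)/3\},\quad \xi\in\{x,y\},\qquad \ell(u,v)=d(x,u)+d(y,v).
\]
Let $D_\xi$ be the operator on $\ell^2(\Lambda_\xi)$ built like $D$ from the terms with $Z\subset\Lambda_\xi$. As in \cite{KW}, one may add \emph{boundary terms} to $D_\xi$. These are further Hamiltonian terms and jump operators as in Assumption~\ref{as:local}, attached to sets $Z\subset\Lambda_\xi$ within distance $R$ of $\Lambda\setminus\Lambda_\xi$. In any case $D_\xi$ has range $R$, $\re D_\xi\le0$ and $\|D_\xi\|\le M$.

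\begin{definition}\label{def:k}
For $\eps>0$ and a matrix $F$ indexed by $\Lambda_x\times\Lambda_y$, let $X$ be the solution of
\begin{equation}\label{eq:sylv}
\eps X-D_xX-XD_y^*=F .
\end{equation}
The \emph{kernel} $k^\eps_{x,y}$ is defined by $X(x,y)=\sum_{u\in\Lambda_x,\,v\in\Lambda_y}k^\eps_{x,y}(u,v)F(u,v)$.
\end{definition}

This is the kernel of \cite[Def.~2.9]{KW}, which is defined there by the matrix elements of Rosenblum's formula \cite{Ros}
\begin{equation}\label{eq:ros}
X=\oint(z-D_x)^{-1}F\,(\eps-z-D_y^*)^{-1}\frac{dz}{2\pi i},
\end{equation}
with a contour in $\{\re z<\eps\}$ that surrounds the spectrum of $D_x$. Indeed, applying the left side of \eqref{eq:sylv} to the integrand gives $F(\eps-z-D_y^*)^{-1}+(z-D_x)^{-1}F$, which integrates to $0+F$. So \eqref{eq:sylv} is solvable for every $F$, and uniquely so because the dimension is finite.

Let $\partial\Lambda_\xi$ consist of the sites of $\Lambda_\xi$ that lie within distance $R$ of $\Lambda\setminus\Lambda_\xi$ or in the support of a boundary term. Every such site $u$ satisfies $d(\xi,u)>d(x,y)/3-2R$.

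\begin{proposition}[Finite-volume criterion]\label{prop:crit}
Let the states $\sigma,\rho$ satisfy \eqref{eq:lyap} with $\eps\ge0$. Let $x\ne y$, and let $\eta\ge0$ be such that $\theta=\eps+\eta>0$. Then, with sums over $\Lambda_x\times\Lambda_y$,
\begin{equation}\label{eq:crit}
\Big|\sigma(x,y)-\eps\sum_{u,v}k^\theta_{x,y}(u,v)\rho(u,v)\Big|\le\sum_{u,v}\big(\eta+5M\,1[u\in\partial\Lambda_x\text{ or }v\in\partial\Lambda_y]\big)\,|k^\theta_{x,y}(u,v)| .
\end{equation}
\end{proposition}

\begin{proof}
Let $P_\xi$ be the projection onto $\ell^2(\Lambda_\xi)$ and $W_\xi=P_\xi D-D_\xi P_\xi$. Multiply \eqref{eq:lyap} by $P_x$ on the left and by $P_y$ on the right. The block $X=P_x\sigma P_y$ then satisfies
\[
\theta X-D_xX-XD_y^*=\eps P_x\rho P_y+\eta X+Y,\qquad Y=W_x\sigma P_y+P_x\sigma W_y^*+P_x\J(\sigma)P_y .
\]
The rows of $W_\xi$ vanish outside $\partial\Lambda_\xi$, and $\J(\sigma)$ has range $R$. Hence $Y(u,v)=0$ unless $u\in\partial\Lambda_x$ or $v\in\partial\Lambda_y$. Since $\|X\|\le1$ and $\|Y\|\le5M$, the claim follows from Definition~\ref{def:k}.
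\end{proof}

The case $\eta=0$ is the criterion \cite[Prop.~2.10]{KW}, with a volume-independent constant in place of the norm of the boundary Lindbladian $\Li_\partial$ introduced there. For $d(x,y)>3R$ one has $Y=P_x\Li_\partial(\sigma)P_y$, so that norm may equally be used instead of $5M$.

\section{Applications}\label{sec:appl}

\subsection{Gapped non-hermitian Hamiltonians}\label{sec:gap}

We work under the hypothesis of \cite[Thm.~3.2]{KW}.

\begin{assumption}[Uniform gap]\label{as:gap}
For some $\gamma>0$ and all finite $\Omega\subset\Lambda$,
\[
\frac12\sum_{Z\subset\Omega}\sum_{\alpha\in I_Z}L_\alpha^*L_\alpha\ge\gamma1_\Omega .
\]
\end{assumption}

Taking $\Omega=\Lambda_\xi$ gives $\re D_\xi\le-\gamma$. Testing on finitely supported vectors gives $\re D\le-\gamma$. In particular $\gamma\le M$.

\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{as:local} and~\ref{as:gap} hold, and let $\mu=\gamma^2/(2RM^2)$. For all $x,y\in\Lambda$, $\eps>0$, $u\in\Lambda_x$ and $v\in\Lambda_y$,
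\begin{equation}\label{eq:mainA}
|k^\eps_{x,y}(u,v)|\le\frac2\gamma\,e^{-\mu d(x,u)}e^{-\mu d(y,v)} .
\end{equation}
For every initial state $\rho$,
\begin{equation}\label{eq:mainB}
|\A_\eps(\rho)(x,y)|\le2e^{-\mu d(x,y)/3}+\frac{2\eps}\gamma\sum_{u\in\Lambda_x,\,v\in\Lambda_y}e^{-\mu d(x,u)}e^{-\mu d(y,v)}|\rho(u,v)| .
\end{equation}
Every steady state $\rho_\infty$ satisfies
\begin{equation}\label{eq:mainC}
|\rho_\infty(x,y)|\le2e^{-\mu d(x,y)} .
\end{equation}
\end{theorem}

This contains all three assertions of \cite[Thm.~3.2]{KW}, without the prefactor $d(x,y)^{3(d-1)}$ that appears there. Each is a case of the following lemma.

\begin{lemma}[Geometric series]\label{lem:geo}
Let $A$ and $B$ be operators on $\ell^2(\Omega)$ and $\ell^2(\Omega')$, where $x\in\Omega\subset\Lambda$ and $y\in\Omega'\subset\Lambda$. Suppose that both have range $R$, norm at most $M$ and real part at most $-\gamma<0$. If $X$ is bounded and $\eps X-AX-XB^*=F$ with $\eps\ge0$, then for every $r\ge0$, with $\mu=\gamma^2/(2RM^2)$,
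\[
|X(x,y)|\le e^{-\mu r}\|X\|+\frac2\gamma\sum_{\ell(u,v)\le r}e^{-\mu\ell(u,v)}|F(u,v)| .
\]
\end{lemma}

\begin{proof}
Put $h=\gamma/(2M^2)$ and $q=e^{-h\gamma}=e^{-\mu R}$. For a unit vector $\psi$,
\[
\|(1+2hA)\psi\|^2\le1-4h\gamma+4h^2M^2=1-2h\gamma\le q^2,
\]
and likewise for $B$. Hence the map
\[
\Phi(Y)=\frac{(1+2hA)Y+Y(1+2hB)^*}{2(1+h\eps)}
\]
satisfies $\|\Phi(Y)\|\le q\|Y\|$. The equation for $X$ reads $X=\Phi(X)+\frac{h}{1+h\eps}F$. Iterating it $n=\lfloor r/R\rfloor+1$ times gives
\[
X=\Phi^n(X)+\frac h{1+h\eps}\sum_{j=0}^{n-1}\Phi^j(F).
\]
The first term has norm at most $q^n\|X\|\le e^{-\mu r}\|X\|$. Each application of $\Phi$ moves one of the two matrix indices by at most $R$. So $\Phi^j(F)(x,y)$ is a linear combination of the $F(u,v)$ with $\ell(u,v)\le jR\le r$. The coefficient of $F(u,v)$ is $\Phi^j(\kb uv)(x,y)$, which has modulus at most $q^j$. The total coefficient of $F(u,v)$ is therefore bounded by
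\[
h\sum_{j\ge\ell(u,v)/R}q^j\le\frac h{1-q}\,e^{-\mu\ell(u,v)}\le\frac2\gamma\,e^{-\mu\ell(u,v)},
\]
since $h\gamma\le\frac12$ implies $1-q\ge h\gamma/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For \eqref{eq:mainA}, apply the lemma to \eqref{eq:sylv} with $F=\kb uv$ and let $r\to\infty$.

Next apply it to \eqref{eq:lyap}, where $\|\sigma\|\le1$. If $0\le r<d(x,y)-R$, then every pair with $\ell(u,v)\le r$ has $d(u,v)>R$, and so $\J(\sigma)(u,v)=0$. Consequently
\[
|\sigma(x,y)|\le e^{-\mu r}+\frac{2\eps}\gamma\sum_{\ell(u,v)\le r}e^{-\mu\ell(u,v)}|\rho(u,v)| .
\]
For $d(x,y)>3R/2$, the choice $r=d(x,y)/3$ gives \eqref{eq:mainB}. For $d(x,y)>R$, taking $\eps=0$ and $r\uparrow d(x,y)-R$ gives \eqref{eq:mainC}, because $e^{\mu R}\le\sqrt e<2$. At smaller distances the right sides of these two bounds exceed one.
\end{proof}

The proof of \eqref{eq:mainB} and \eqref{eq:mainC} used only $\re D\le-\gamma$. This condition holds for local dephasing, and also for incoherent hopping on $\Z$, where Assumption~\ref{as:gap} fails.

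\subsection{A gap near only one of the two points}

For incoherent hopping on $\{0,\dots,n\}$, the site $0$ is undamped. In \cite[Sec.~3.2]{KW} this example is handled by boundary terms and rank-one perturbation theory. Lemma~\ref{lem:geo} covers it as well, because a gap can be shared between the two indices.

Suppose only that $\re(P_xDP_x)\le-\gamma$ on $\ell^2(\Lambda_x)$. Set $X=P_x\sigma$, $A=P_xDP_x+\gamma/2$ and $B=D-\gamma/2$. By \eqref{eq:lyap},
\[
\eps X-AX-XB^*=P_x\big(\eps\rho+\J(\sigma)+D(1-P_x)\sigma\big).
\]
The last two terms vanish at all pairs with $\ell(u,v)\le r=d(x,y)/3-R$. The lemma, with $(2M,\gamma/2)$ in place of $(M,\gamma)$, gives \eqref{eq:mainB} with $\mu/16$ in place of $\mu$ and $4/\gamma$ in place of $2/\gamma$. (For $r<0$ this bound is trivial.) In the example, $y<x$ implies $0\notin\Lambda_x$, so the hypothesis holds with $\gamma=1/2$ for every local $H$.

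\subsection{Disordered non-hermitian Hamiltonians}\label{sec:dis}

Now let $H$, the $L_\alpha$ and the boundary terms be random, with non-random $R,I,N$. We keep the two probabilistic hypotheses of \cite[Prop.~3.4]{KW}.

\begin{assumption}[Independence and localization]\label{as:loc}
There are $s\in(0,1)$ and $K,m\in(0,\infty)$ such that, whenever $d(x,y)\ge3R$, the operators $D_x$ and $D_y$ are independent and
\[
\E\big[|(z-D_\xi)^{-1}(\xi,u)|^s\big]\le Ke^{-md(\xi,u)}\qquad\text{for }\re z>0,\ \xi\in\{x,y\},\ u\in\Lambda_\xi .
\]
\end{assumption}

Put $\tau=(2-2s)/(2-s)\in(0,1)$ and $\nu=m/4$. Constants $C$ below depend only on $d,R,M,s,K,m$.

\begin{proposition}\label{prop:rand}
Let Assumption~\ref{as:loc} hold and $d(x,y)\ge3R$. Let $\gamma\ge0$ be a number such that $\re D_x,\re D_y\le-\gamma$ almost surely. Then for all $\theta>0$,
\[
\E\big[|k^\theta_{x,y}(u,v)|\big]\le C(\theta+\gamma)^{-\tau}e^{-\nu\ell(u,v)} .
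\]
\end{proposition}

If $\gamma$ is an inverse power of $d(x,y)$, this is the bound of \cite[Prop.~3.4]{KW}. The value $\gamma=0$ is always allowed.

\begin{proof}
Write $G(E)=(\theta/2+iE-D_x)^{-1}(x,u)$ and $G'(E)=(\theta/2+iE-D_y)^{-1}(y,v)$. The integrand in \eqref{eq:ros} is $O(|z|^{-2})$, so the contour can be opened to the line $\re z=\theta/2$. By independence,
\[
\E\big[|k^\theta_{x,y}(u,v)|\big]\le\int_\R\E[|G(E)|]\;\E[|G'(E)|]\,\frac{dE}{2\pi}.
\]
By the Cauchy--Schwarz inequality and symmetry, it suffices to show that $\int\|G\|_1^2\,dE\le C(\theta+\gamma)^{-\tau}e^{-2\nu d(x,u)}$, where $\|G\|_p=\E[|G|^p]^{1/p}$. Since $(1-\tau)/s+\tau/2=1$, H\"older's inequality in the disorder and then in $E$ gives
\[
\int\|G\|_1^2\,dE\le\Big(\int\|G\|_s^2\,dE\Big)^{1-\tau}\Big(\int\|G\|_2^2\,dE\Big)^\tau .
\]
The function $G$ is the Fourier transform of $1[t>0]\,e^{-\theta t/2}e^{tD_x}(x,u)$, and $\|e^{tD_x}\|\le e^{-\gamma t}$. By Plancherel's theorem the last integral is at most $2\pi/(\theta+2\gamma)$.

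For the other integral, we have $\|G(E)\|_s\le a=K^{1/s}e^{-md(x,u)/s}$ for all $E$, and $|G(E)|\le(|E|-M)^{-1}$ for $|E|>M$. That integral is thus at most $2Ma^2+4a\le Ce^{-md(x,u)/s}$. Finally, $m(1-\tau)/s=m/(2-s)\ge2\nu$.
\end{proof}

The singularity $\theta^{-\tau}$ is weaker than $\theta^{-1}$. This is why the damping $\eta$ in Proposition~\ref{prop:crit} can replace a gap.

\begin{theorem}[Decay without a gap]\label{thm:rand}
Let Assumption~\ref{as:loc} hold and put $c=(1-\tau)\nu/6$. For all $x,y\in\Lambda$, all $\eps>0$ and every non-random state $\rho$,
\begin{equation}\label{eq:rand}
\E\big[|\A_\eps(\rho)(x,y)|\big]\le Ce^{-cd(x,y)}+C\eps^{1-\tau}\sum_{u\in\Lambda_x,\,v\in\Lambda_y}e^{-\nu\ell(u,v)}|\rho(u,v)| .
\end{equation}
Every measurable choice of a steady state satisfies $\E[|\rho_\infty(x,y)|]\le Ce^{-cd(x,y)}$.
\end{theorem}

\begin{proof}
We may assume that $d(x,y)\ge3R$. Use \eqref{eq:crit} with $\eta=e^{-\nu d(x,y)/6}$, and Proposition~\ref{prop:rand} with $\gamma=0$. If $u\in\partial\Lambda_x$ or $v\in\partial\Lambda_y$, then $e^{-\nu\ell(u,v)/2}\le e^{\nu R}\eta$. The right side of \eqref{eq:crit} therefore has expectation at most
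\[
C\eta\,\theta^{-\tau}\sum_{u,v}e^{-\nu\ell(u,v)/2}\le C\eta^{1-\tau}=Ce^{-cd(x,y)} .
\]
The term containing $\rho$ is bounded using $\eps\theta^{-\tau}\le\eps^{1-\tau}$. For steady states, take $\eps=0$.
\end{proof}

For large $|\lambda|$, the model of Example~\ref{ex:anderson} satisfies Assumption~\ref{as:loc} without boundary terms. Independence holds because $\Lambda_x$ and $\Lambda_y$ are disjoint, and the moment bound is proved in Appendix~\ref{app:fm}. The sum in \eqref{eq:rand} vanishes if $\rho$ is diagonal and $x\neq y$. Hence
\[
\sup_{\eps>0}\ \E\big[|\A_\eps(\kb{x_0}{x_0})(x,y)|\big]\le Ce^{-cd(x,y)}
\]
for every $x_0$ and \emph{arbitrary} non-random local jump operators. For coherence creation, this gives the final estimate of \cite[Sec.~3.3]{KW}.

\section{Concluding remarks}

The jumps entered our arguments only through the band matrix $\J(\sigma)$. We close with three comments on what the method gives.

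\begin{itemize}
\item The rate in Theorem~\ref{thm:main} is quadratic in $\gamma$. The statement of \cite[Thm.~3.2]{KW} specifies no rate, but a Combes--Thomas argument gives a linear one. For steady states, a Taylor polynomial does the same. Let $\mathcal K(X)=DX+XD^*$, so that $\|\mathcal K\|\le2M$ and $\|e^{t\mathcal K}\|\le e^{-2\gamma t}$. For $x\ne y$ put $n=\lceil d(x,y)/R\rceil$. Then $\mathcal K^j(\rho_\infty)(x,y)=0$ for $1\le j<n$, so Taylor's formula gives $|\rho_\infty(x,y)|\le e^{-2\gamma t}+(2Mt)^n/n!$. The choice $t=n/(2e^2M)$ yields
\[
|\rho_\infty(x,y)|\le2\exp\big(-\gamma\, d(x,y)/(e^2RM)\big).
\]

\item Without a gap, the kernel bound in Proposition~\ref{prop:rand} cannot be uniform in $\theta$. For $H=\lambda V$ and no jumps, $k^\theta_{x,y}(x,y)=(\theta+i\lambda(\omega(x)-\omega(y)))^{-1}$, whose expected modulus diverges as $\theta\downarrow0$. Theorem~\ref{thm:rand} avoids this by never taking $\theta$ smaller than $e^{-\nu d(x,y)/6}$.

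\item The band structure of $\J(\sigma)$ is special to a single particle. For many-body systems with dephasing, Liu and Xu \cite{LX} combine stationarity and a contraction estimate with Lieb--Robinson bounds, and obtain power-law bounds in one dimension.
\end{itemize}

\appendix

\section{Norm bounds for local terms}\label{app:norm}

Each site belongs to at most $C_R=2^{(2R+1)^d}$ sets $Z$ of diameter at most $R$. If $a_Z$ is supported in $Z$ and $\|a_Z\|\le a$, the Cauchy--Schwarz inequality gives
\[
\sum_Z|\langle\varphi,a_Z\psi\rangle|\le a\sum_Z\|1_Z\varphi\|\,\|1_Z\psi\|\le aC_R\|\varphi\|\,\|\psi\| .
\]
In particular, $H$ and $\sum_\alpha L_\alpha^*L_\alpha$ are bounded. One can take $a=N+IN^2/2$ for $D$, twice this for $D_\xi$ with boundary terms, and $a=IN^2$ for $\J(\sigma)$. So $M=C_R(2N+IN^2)$ bounds all three norms.

\section{Fractional moments at strong disorder}\label{app:fm}

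The following is the argument of Aizenman and Molchanov \cite{AM}. It was adapted to dissipative operators in \cite[Thm.~3.6]{KW}, and we include it for completeness.

Consider Example~\ref{ex:anderson} and fix $s\in(0,1)$ and $m>0$. Since $p$ is bounded, $C_s=\sup_{b\in\R}\int|t-b|^{-s}p(t)\,dt$ is finite. The off-diagonal entries of $D_\xi$ are non-random and bounded independently of $\lambda$. So for large $|\lambda|$, uniformly in the volume, $\kappa=C_s|\lambda|^{-s}$ satisfies
\begin{equation}\label{eq:small}
\kappa\,\sup_w\sum_{w'\ne w}|D_\xi(w,w')|^se^{md(w,w')}\le1 .
\end{equation}
For $S\subset\Lambda_\xi$ and $\re z>0$, let $G_S=(z-1_SD_\xi1_S)^{-1}$ on $\ell^2(S)$. We prove by induction on $|S|$ that
\[
\E\big[|G_S(w,u)|^s\big]\le\kappa e^{-md(w,u)},\qquad w,u\in S .
\]
By the Schur complement formula, $G_S(w,w)=(i\lambda\omega(w)+\zeta)^{-1}$ with $\zeta$ independent of $\omega(w)$. The average of $|G_S(w,w)|^s$ over $\omega(w)$ alone is thus at most $\kappa$, which settles the case $u=w$. For $u\ne w$, the resolvent identity gives
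\[
G_S(w,u)=G_S(w,w)\sum_{w'\in S\setminus\{w\}}D_\xi(w,w')\,G_{S\setminus\{w\}}(w',u),
\]
and the sum does not depend on $\omega(w)$. Use $|\sum a_j|^s\le\sum|a_j|^s$ and average over $\omega(w)$ first. The induction hypothesis and \eqref{eq:small} then yield
\[
\E\big[|G_S(w,u)|^s\big]\le\kappa^2\sum_{w'\in S\setminus\{w\}}|D_\xi(w,w')|^se^{-md(w',u)}\le\kappa e^{-md(w,u)} .
\]
The case $S=\Lambda_\xi$ is the bound in Assumption~\ref{as:loc}, with $K=\kappa$.

\end{document}
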